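\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{query}[thm]{Question}
\newcommand{\K}{\mathcal K}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{Computing one model of a strongly minimal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete theory is a Solovay theory if its $\exists_n$-fragments are uniformly $\Sigma^0_n$. We show that a degree $\mathbf d$ computes at least one model of every strongly minimal Solovay theory if and only if $\mathbf d\geq\mathbf 0''$ and $\mathbf d'\geq\mathbf 0^{(4)}$. Andrews, Lempp and Schweber obtained this condition for computing all countable models. We also show that their theorem remains true when the language is restricted to one ternary relation.
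\end{abstract}

\maketitle

\section{Introduction}

We determine the degrees that can build a model of any strongly minimal theory whose quantifier fragments are as simple as those of a computable structure. A complete theory $T$ is a \emph{Solovay theory} if $T\cap\exists_n$ is $\Sigma^0_n$ uniformly in $n$. Andrews~\cite{An18} distinguishes two questions about such theories: which degrees compute \emph{a} model, and which compute \emph{every} countable model? For arbitrary Solovay theories, the first is answered by work of Knight and Solovay. One needs exactly the degrees that compute a nonstandard model of true arithmetic (see~\cite{An18,ACDLM}).

For strongly minimal theories, attention has gone to the second question, and to Lempp's version of it, in which one model is assumed to be computable. In Lempp's version, $\mathbf 0''$ suffices for disintegrated theories~\cite{GHLLM} and may be needed~\cite{KLLS}, while $\mathbf 0'''$ always suffices~\cite{AK18}. Andrews, Lempp and Schweber~\cite{ALS} settled both versions. The answer is the class of degrees that are \emph{high over $\mathbf 0''$}, meaning that $\mathbf d\geq\mathbf 0''$ and $\mathbf d'\geq\mathbf 0^{(4)}$. Their theorem gives no lower bound for the first question, since a theory with a difficult model may also have a computable one.

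We answer the first question. There is a strongly minimal Solovay theory \emph{all} of whose countable models are computable in exactly the degrees high over $\mathbf 0''$ (Theorem~\ref{thm:one}). Its language consists of one ternary relation. On the way, we answer Lempp's question for finite languages (Corollary~\ref{cor:finite}), where the first theory with a computable and a noncomputable model was given by Herwig, Lempp and Ziegler~\cite{HLZ}. To our knowledge, both results are new. The upper bounds are quoted from~\cite{ALS}, and we claim no priority for coding $\mathbf 0^{(4)}$ into the jump of a strongly minimal structure.

A related idea appears in work of Andrews, Gonzalez, Lempp, Rossegger and Zhu~\cite{AGLRZ}. They obtain Borel lower bounds from distinct complete theories with equal or nested $\exists_n$-fragments, between which an iterated priority construction can switch without disturbing its lower levels. Our argument resembles theirs in two places. First, we switch individual relations on and off to build a computable model of a theory $T$ whose generic element is difficult to present. Second, we pass to a theory $T^*$ with the same $\exists_3$-fragment in which such an element is definable. Then $T^*$ inherits the Solovay property, but none of its models can omit the element. The reductions of~\cite{AGLRZ} use an enumeration of a Scott set as an oracle, so we give our priority construction directly.

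The other tools also have a history. Strong minimality comes from Hrushovski's construction~\cite{Hr}, whose lemmas we reprove because our edges may carry two relations. We hide relations behind quantifiers as Marker does~\cite{Ma}. We reach a finite language by letting Hrushovski's bound depend on the base, following Andrews~\cite{An11}, and by using what Andrews and Mermelstein~\cite{AM} call unblockable extensions.

\section{Preliminaries}

Languages are computable and relational. A degree \emph{computes} a structure if it computes the atomic diagram of a copy with universe $\omega$. We use the following half of the main theorem of~\cite{ALS}.

\begin{thm}[Andrews, Lempp, Schweber]\label{thm:ALS}
Every degree high over $\mathbf 0''$ computes every countable model of every strongly minimal Solovay theory.
\end{thm}

Our theories will be reducts to $\{R\}$ of theories in the following language $L$, where $e,i\in\omega$:
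\begin{itemize}
\item unary $U_{e,i}$ and $O_e$, and binary $G$;
\item ternary $R$, $P_e$ and $D_{e,i}$;
\item $4$-ary $Q_e$, and $5$-ary $V_e$ and $Z_e$;
\item $X_j$ of arity $j+1$, for $0\leq j\leq4$.
\end{itemize}
A \emph{table} is a set of unary symbols containing at most one $U_{e,i}$ for each $e$. Fix a $\emptyset'''$-computable enumeration of $\emptyset^{(4)}$, and let $I=\emptyset''\oplus(\omega\setminus\emptyset'')$. The \emph{generic table} is the $\emptyset'''$-computable set
\[
t=\{U_{e,i}: e\text{ enters }\emptyset^{(4)}\text{ at stage }i\}\cup\{O_e:e\in I\}.
\]

An \emph{edge} of an $L$-structure is a tuple satisfying a non-unary relation. Consider the following universal axioms.
\begin{enumerate}
\item[(A1)] The unary symbols true of a point form a table. An edge has distinct entries and satisfies only one relation, except that $(x,y,b)$ may satisfy both $P_e$ and $D_{e,i}$ if $U_{e,i}(x)$.
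\item[(A2)] $P_e(x,y,b)\to G(x,y)$.
\item[(A3)] $G(x,y)\wedge U_{e,i}(x)\to(P_e(x,y,b)\leftrightarrow D_{e,i}(x,y,b))$.
\item[(A4)] $G(x,y)\wedge Q_e(x,y,b,u)\to P_e(x,y,b)$.
\item[(A5)] $V_e(\bar x,v)\to\neg Q_e(\bar x)$, and $X_{j+1}(\bar x,v)\to\neg X_j(\bar x)$ for $j<4$.
\item[(A6)] $Q_0(x,y,b,u)\wedge Z_e(x,y,b,u,v)\to O_e(x)$.
\end{enumerate}
Any failure of these axioms occurs within a single point or edge.

For $A\subseteq M$ and finite $Y\subseteq M\setminus A$, let
\[
\delta(Y/A)=|Y|-\#\{\text{edges that lie in $A\cup Y$ and meet $Y$}\}.
\]
We call $A$ \emph{strong} in $M$, and write $A\leq M$, if $\delta(Y/A)\geq0$ for all such $Y$. Enlarging $A$ cannot increase $\delta(Y/A)$, and $\delta(Y\cup Y'/A)=\delta(Y/A)+\delta(Y'/A\cup Y)$ for disjoint $Y,Y'$. So $\leq$ is transitive, and if $A\leq M$ and $\delta(Y/A)=0$, then $A\cup Y\leq M$. By minimizing $\delta$, every finite extension of a strong set is contained in a strong finite extension. Strong sets remain strong when edges are deleted.

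\begin{defn}
A \emph{pattern} $\pi$ consists of disjoint finite sets $F$ and $C\neq\emptyset$, its \emph{base} and \emph{body}, together with exactly $|C|$ injective tuples from $F\cup C$, its edges. Each edge is labeled by one non-unary symbol of the appropriate arity. We require that every edge meets $C$, that every point of $F$ lies on an edge, and that $F\cup C'$ contains fewer than $|C'|$ edges whenever $\emptyset\neq C'\subsetneq C$.

A \emph{copy} of $\pi$ over an injection $f\colon F\to M$ is an injective extension of $f$ to $F\cup C$ under which each edge satisfies its label. There is one proviso: if $\pi$ has edges $(x,y)$ and $(x,y,b)$ labeled $G$ and $D_{e,i}$, then the image of $(x,y,b)$ must not satisfy $P_e$. Copies are \emph{disjoint} if their bodies are.
\end{defn}

List the symbols $D_{e,i}$, $V_e$, $Z_e$ and $X_4$ effectively as $S_0,S_1,\dots$. If $S_j$ has arity $k$, let $\gamma_j$ be the pattern with base $a_1,\dots,a_k$, body $c_0,\dots,c_{j+6}$, and edges
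\[
R(c_r,c_{r+1},a_{\min(r+1,k)})\qquad(0\leq r\leq j+6),
\]
where $c_{j+7}=c_0$. These patterns are rigid and pairwise nonisomorphic.

Let $\iota(\pi)$ be the largest $i$ such that some $D_{e,i}$ labels an edge $(x,y,b)$ with $\{x,y\}\not\subseteq F$, or $0$ if there is none. Let $\epsilon(\pi,f)=1$ if $\pi$ is, up to isomorphism, some $\gamma_j$ and $S_j(f(a_1),\dots,f(a_k))$ holds. Otherwise let $\epsilon(\pi,f)=0$. Put
\[
\mu(\pi,f)=|F|+1+\iota(\pi)+\epsilon(\pi,f).
\]
We say that $\pi$ is \emph{overloaded} over $f$ if it has more than $\mu(\pi,f)$ disjoint copies over $f$. In a structure satisfying the axioms, (A3) and the choice of $\iota$ give the following.
\begin{enumerate}
\item[($*$)] Suppose that $x,y\in F$, and that $G(f(x),f(y))$ and $U_{e,i}(f(x))$ hold. Then exchanging the labels $P_e$ and $D_{e,i}$ on an edge $(x,y,b)$ changes neither the copies over $f$ nor $\mu$.
\end{enumerate}

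\begin{defn}
$\K$ is the class of $L$-structures $M$ such that (A1)--(A6) hold, $\emptyset\leq M$, and no pattern is overloaded.
\end{defn}

This class has a computable universal axiomatization. Membership is decidable for finite structures with finite tables.

For a table $s$, let $M[\pi,f,s]$ be obtained from $M$ as follows. Identify $F$ with $f(F)$, add $C$ as a set of new points with table $s$, and add the edges of $\pi$ with their labels. If a new edge $(x,y,b)$ has label $P_e$ and $U_{e,i}(x)$ holds, let it satisfy $D_{e,i}$ as well. Then $M\leq M[\pi,f,s]$. We call $M\in\K$ \emph{closed} if $M[\pi,f,t]\notin\K$ for all $\pi$ and $f$. A \emph{seed} is a countably infinite $A\in\K$ in which each unary symbol has the truth value given by $t$ at all but finitely many points.

\section{Theories with a computable model}

\begin{thm}\label{thm:finite}
There is a strongly minimal theory $T$ in the language $\{R\}$ whose prime model is computable and whose other countable models are each computed by exactly the degrees high over $\mathbf 0''$.
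\end{thm}

The theorem rests on two technical results, proved in Section~\ref{sec:proofs}.

\begin{prop}\label{prop:closed}
\leavevmode
\begin{enumerate}
\item[(a)] The closed structures have a $\emptyset'''$-c.e.\ first-order axiomatization.
\item[(b)] Let $M$ be closed, and let each point in the body of $\pi$ lie on at most two edges. If $M[\pi,f,t]$ satisfies \textup{(A1)--(A6)}, then $M$ contains $\mu(\pi,f)$ disjoint copies of $\pi$ over $f$.
\item[(c)] Let $A$ be a seed. Let $\Sigma(A)$ be the theory, with constants for $A$, saying that the structure is closed, that $A$ is a strong substructure, and that each unary symbol differs from $t$ only at its finitely many exceptions in $A$. Then $\Sigma(A)$ is consistent, complete and strongly minimal.
\end{enumerate}
\end{prop}

In (c), we express that $A$ is strong by writing it as the union of a chain of finite strong subsets and saying that each of these is strong.

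\begin{lem}\label{lem:N}
There is a closed seed $N$, with $X_0$ empty, such that $N\res\{R\}$ is computable. It is the union of a $\emptyset''$-computable chain $A_0\leq A_1\leq\cdots$ of finite structures with finite tables.
\end{lem}

We first read off the information that a closed structure carries.

\begin{lem}\label{lem:decode}
Let $M$ be closed. Then every relation of $M$ is definable from $R$ without parameters. If some point has table $t$ or $t\cup\{X_0\}$, then every degree computing $M\res\{R\}$ is high over $\mathbf 0''$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:closed}(b), a $k$-ary $S_j$ holds of an injective tuple exactly when $\gamma_j$ has $k+2$ disjoint copies over it. So the $S_j$ are existentially definable from $R$, uniformly in $j$.

Now apply (b) to patterns with a single edge whose last entry is the body. It shows that an injective tuple extends to an edge with a given label whenever the axioms permit this. Hence, for injective tuples,
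\begin{align*}
Q_e(\bar x)&\leftrightarrow\neg\exists v\,V_e(\bar x,v),\\
X_j(\bar x)&\leftrightarrow\neg\exists v\,X_{j+1}(\bar x,v)\qquad(j<4),\\
G(x,y)&\leftrightarrow(\exists b\notin\{x,y\})\,\neg\exists u\,Q_0(x,y,b,u),\\
P_e(x,y,b)&\leftrightarrow G(x,y)\wedge\exists u\,Q_e(x,y,b,u).
\end{align*}
For the forward direction of the third line, take $b$ with $P_1(x,y,b)$. Moreover, every point starts a $G$-edge, and every $G$-edge extends to a $P_e$-edge for each $e$. Thus $U_{e,i}(x)$ holds exactly when some $(x,y,b)$ satisfies both $P_e$ and $D_{e,i}$. Likewise, $O_e(x)$ holds exactly when some, or equivalently every, $Q_0$-edge starting with $x$ extends to a $Z_e$-edge.

Suppose that $\mathbf d$ computes $M\res\{R\}$. The relations $S_j$ are then uniformly $\mathbf d$-c.e. Fix $x$ with a table as in the statement, and a $Q_0$-edge $\bar a$ starting with $x$. Then $I=\{e:\exists v\,Z_e(\bar a,v)\}$ is $\mathbf d$-c.e., so $\mathbf d\geq\mathbf 0''$.

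Next fix $y$ with $G(x,y)$. Given $e$, the degree $\mathbf d'$ can find $b,u$ with $Q_e(x,y,b,u)$. By (A4), $P_e(x,y,b)$ holds. By (A1) and (A3), $D_{e,i}(x,y,b)$ is then equivalent to $U_{e,i}(x)$. So $e\in\emptyset^{(4)}$ if and only if $D_{e,i}(x,y,b)$ holds for some $i$, and $\mathbf d'$ decides this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $T=\Th(N\res\{R\})$. Since $N\models\Sigma(N)$, this theory is strongly minimal. By Lemma~\ref{lem:decode}, each model of $T$ expands to a model of $\Th(N)$. Every point of $N$ has a finite table, so it fails some symbol in $t$, and only finitely many points fail that symbol. Hence $N=\acl(\emptyset)$ is prime. Any other model is a proper elementary extension of $N$, and its new points have table $t$. Now apply Lemma~\ref{lem:decode} and Theorem~\ref{thm:ALS}.
\end{proof}

\begin{cor}\label{cor:finite}
A degree computes all countable models of every strongly minimal theory that has a finite language and a computable model if and only if it is high over $\mathbf 0''$. \qed
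\end{cor}

The arity cannot be lowered. A strongly minimal theory in a binary language is disintegrated, so $\mathbf 0''$ suffices for it by~\cite{GHLLM}.

\section{Theories without a computable model}

Our main result is the following.

\begin{thm}\label{thm:one}
There is a strongly minimal Solovay theory $T^*$ in the language $\{R\}$ each of whose countable models is computed by exactly the degrees high over $\mathbf 0''$.
\end{thm}

Let $N^*$ be $N$ together with one new point $c$ that lies on no edge and has table $t\cup\{X_0\}$. Every point of a pattern lies on an edge, so $N^*\in\K$, and $N^*$ is a seed. Let $T^*$ be the set of $\{R\}$-sentences that follow from $\Sigma(N^*)$. The next lemma, also proved in Section~\ref{sec:proofs}, says that three blocks of quantifiers do not detect $c$.

\begin{lem}\label{lem:agree}
$T^*\cap\exists_3=T\cap\exists_3$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
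By Proposition~\ref{prop:closed}(c), $T^*$ is complete and strongly minimal. The oracle $\emptyset'''$ computes the chain $(A_n\cup\{c\})_n$ and the finite set of exceptions for each unary symbol. So it enumerates $\Sigma(N^*)$, and completeness gives $T^*\leq_T\emptyset'''$. Thus $T^*\cap\exists_n$ is uniformly $\Sigma^0_n$ for $n\geq4$. For $n\leq3$ it is $\Sigma^0_n$ by Lemma~\ref{lem:agree}, since $T$ has a computable model. Hence $T^*$ is a Solovay theory.

By Lemma~\ref{lem:decode}, every model of $T^*$ expands to a model of the $L$-sentences that follow from $\Sigma(N^*)$. This expansion is closed, and its unique $X_0$-point has table $t\cup\{X_0\}$. Lemma~\ref{lem:decode} and Theorem~\ref{thm:ALS} finish the proof.
\end{proof}

\begin{cor}
The following are equivalent for a degree $\mathbf d$.
\begin{enumerate}
\item Every strongly minimal Solovay theory has a $\mathbf d$-computable model.
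\item Every strongly minimal Solovay theory in the language of one ternary relation has a $\mathbf d$-computable model.
\item $\mathbf d\geq\mathbf 0''$ and $\mathbf d'\geq\mathbf 0^{(4)}$. \qed
\end{enumerate}
\end{cor}

Hiding $c$ uses the freedom of Hrushovski's construction, which suggests the following.

\begin{query}
Which degrees compute a model of every locally modular strongly minimal Solovay theory?
\end{query}

\section{Proofs of the technical results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:closed}}

The arguments in this subsection adapt those of~\cite{Hr}.

\begin{lem}\label{lem:count}
Let $A\leq M$, and consider disjoint copies of a pattern over a base $F\subseteq M$. If $F\subseteq A$, then each body is contained in $A$ or disjoint from it. If $F\not\subseteq A$, then at most $|F|$ of the bodies meet $A$.
\end{lem}

\begin{proof}
If a body $C$ meets both $A$ and its complement, then more than $|C\setminus A|$ edges of that copy meet $C\setminus A$. When $F\subseteq A$, this contradicts $A\leq M$.

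Suppose that $F\not\subseteq A$ and that $q$ bodies meet $A$. Let $Y$ consist of the points outside $A$ that lie in $F$ or in these bodies. A copy whose body lies in $A$ still has an edge meeting $F\setminus A$. Different copies have different edges, so $0\leq\delta(Y/A)\leq|F\setminus A|-q$.
\end{proof}

\begin{lem}\label{lem:obstruct}
Let $M\in\K$, let $\pi$ have base $F$ and body $C$, and suppose that $E=M[\pi,f,s]$ satisfies \textup{(A1)--(A6)}. Then $E\notin\K$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $M$ contains $\mu(\pi,f)$ disjoint copies of $\pi$ over $f$.
\item[(ii)] Some pattern $\rho$ with at most $|F|+|C|$ points is overloaded in $E$ over a base that lies in $f(F)\cup C$ and meets $C$. Each label of $\rho$ is either a label of $\pi$, or is $D_{e,i}$ where $P_e$ is a label of $\pi$ and $i<|C|$.
\end{enumerate}
If \textup{(ii)} holds, then some point of $C$ lies on at least three edges.
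\end{lem}

\begin{proof}
Either condition gives an overloaded pattern in $E$. Conversely, let $E\notin\K$. Since $\emptyset\leq M\leq E$, some pattern $\rho$ is overloaded over a base $F'\subseteq E$.

Suppose first that $F'\subseteq M$. Some copy has a body not contained in $M$, and by Lemma~\ref{lem:count} this body lies in $C$. All edges of this copy are new. Since $\pi$ is a pattern, the body is $C$, the edges are all the new edges, and $F'=f(F)$. So $\rho$ is $\pi$, except that some edges $(x,y,b)$ may have a label $D_{e,i}$ in place of $P_e$. For such an edge, $G(x,y)$ and $U_{e,i}(x)$ hold. The edge $(x,y)$ is not new, since otherwise it would belong to $\rho$ and violate the proviso on copies. Hence $x,y\in F'$, and by $(*)$ we may take $\rho=\pi$. The remaining copies lie in $M$, which gives (i).

Suppose now that there is $v\in F'\cap C$. There are more than $|F'|$ copies, so by Lemma~\ref{lem:count} one has its body in $C$. Its edges are new. This bounds the size of $\rho$ and gives $F'\subseteq f(F)\cup C$. The label of each of these edges in $\rho$ is its label in $\pi$, or some $D_{e,i}$ in place of $P_e$. In the latter case, if the first two entries lie in $F'$, change the label to $P_e$ using $(*)$. The other labels of this kind have $i\leq\iota(\rho)$.

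Finally, each copy has its own edge through $v$. So the number of edges through $v$, which is at most $|C|$, is at least $|F'|+2+\iota(\rho)$. This gives $\iota(\rho)<|C|$, and hence (ii), as well as the last assertion.
\end{proof}

\begin{lem}\label{lem:formula}
From $\pi$ we can compute a finite set $J_\pi$ of unary symbols, and from $\pi$ and $t\cap J_\pi$ a formula $\beta_\pi$, such that
\[
M[\pi,f,s]\notin\K\iff M\models\beta_\pi(f)
\]
whenever $M\in\K$, $f$ is injective and $s\cap J_\pi=t\cap J_\pi$.
\end{lem}

\begin{proof}
In $E=M[\pi,f,s]$, axiom (A1) holds by construction, as does (A3) except possibly at new edges labeled $D_{e,i}$. So only finitely many axioms can fail. Together with (i) and (ii), they give finitely many first-order conditions on $(E,f,C)$, computable from $\pi$, whose disjunction says that $E\notin\K$.

Collect the symbols in these conditions, including those used in provisos and in $\epsilon$, and add $U_{e,i}$ for each $D_{e,i}$ collected. Let $J_\pi$ consist of the unary ones. In these finitely many symbols, every atomic fact about $E$ involving a new point is determined by $\pi$, $s\cap J_\pi$ and a quantifier-free formula over $f(F)$. Splitting each quantifier into a quantifier over $M$ and finitely many cases for $C$ yields $\beta_\pi$.
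\end{proof}

Part (a) of the proposition follows from Lemma~\ref{lem:formula}, and part (b) from Lemma~\ref{lem:obstruct}.

For (c), note the following. Let $A\leq M\in\K$, and let $C$ be minimal nonempty with $\delta(C/A)=0$. The edges of $A\cup C$ that meet $C$ then form a copy of a pattern with body $C$. Here we label an edge by $P_e$ if it satisfies $P_e$, and otherwise by its only relation.

\begin{lem}\label{lem:alg}
If $A\leq M\in\K$ and $\delta(Y/A)=0$, then $Y\subseteq\acl(A)$. Consequently, if $b\notin\acl(A)$, then $\delta(\{b\}/A)=1$ and $A\cup\{b\}\leq M$.
\end{lem}

\begin{proof}
By induction we may assume that $Y$ is minimal nonempty. It is then the body of a copy of some $\pi$ over a map $f$ into $A$. Choose a finite $B\leq M$ containing the range of $f$. By Lemma~\ref{lem:count}, the body $C$ of any copy over $f$ lies in $B$ or is disjoint from $B$. In the second case $B\cup C\leq M$, so the same lemma shows that any two bodies of the second kind are equal or disjoint. As $\pi$ is not overloaded, it has only finitely many copies over $f$. Thus $Y\subseteq\acl(A)$. If $b\notin\acl(A)$, then $\delta(Y/A)\geq1$ for every $Y$ containing $b$, which gives the second assertion.
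\end{proof}

\begin{lem}\label{lem:rich}
Let $M,B\in\K$ have a common countable strong substructure $A$. Suppose that $M$ is uncountable, $B\setminus A$ is finite, and all points outside $A$ have table $t$. Suppose also that $M[\pi,f,t]\notin\K$ whenever each label of $\pi$ holds on some edge of $B$ not contained in $A$. Then $B$ embeds into $M$ over $A$ with strong image.
\end{lem}

\begin{proof}
By induction, it suffices to find $A\subsetneq B_1\leq B$ and embed $B_1$ with strong image. If $\delta(Y/A)\geq1$ for every nonempty $Y\subseteq B\setminus A$, let $B_1=A\cup\{b\}$ for any $b\in B\setminus A$. By Lemma~\ref{lem:alg}, we may send $b$ to any point of $M\setminus\acl(A)$.

Otherwise, take $C$ minimal nonempty with $\delta(C/A)=0$, and let $B_1=A\cup C$. Then $B_1=A[\pi,f,t]$ for some $\pi$ and $f$. The structure $E=M[\pi,f,t]$ is not in $\K$. It satisfies the axioms, because each edge lies in $M$ or in $B_1$. Also $B_1\leq E$, since $A\leq M$.

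In case (ii) of Lemma~\ref{lem:obstruct}, each copy of $\rho$ has an edge through a point of $C$, so its body meets $B_1$. By Lemma~\ref{lem:count}, all the copies lie in $B_1$, contradicting $B_1\in\K$. Hence (i) holds. The copies in (i) do not all lie in $A$, or $\pi$ would be overloaded in $B_1$. So one has a body $C'$ disjoint from $A$. As $A\leq M$, no further edges of $A\cup C'$ meet $C'$, and $A\cup C'\leq M$.

The map $B_1\to A\cup C'$ preserves tables, edges and labels. An edge $(x,y,b)$ that satisfies one of $P_e$ and $D_{e,i}$ satisfies both exactly when $G(x,y)\wedge U_{e,i}(x)$. So the map is an isomorphism.
\end{proof}

We now prove (c). Starting with the seed $A$, consider each pair $(\pi,f)$ infinitely often, and attach $\pi$ over $f$ with table $t$ whenever the result is in $\K$. The bound $\mu$ ensures that each pair is eventually refused. Since $\K$ is closed under substructures and unions of chains, the union is closed and is a model of $\Sigma(A)$.

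Given two uncountable models, consider the isomorphisms over $A$ between strong finite extensions of $A$. By Lemma~\ref{lem:rich}, they form a back-and-forth system. So they are elementary, and $\Sigma(A)$ is complete. In an $\aleph_1$-saturated model, Lemma~\ref{lem:alg} now shows that there is only one nonalgebraic $1$-type over each strong finite extension of $A$. Every finite set lies in such an extension, so $\Sigma(A)$ is strongly minimal. \qed

\subsection{Proof of Lemma~\ref{lem:agree}}

Let $M_0\models\Sigma(N)$ and $M_1\models\Sigma(N^*)$ be uncountable. For $1\leq j\leq4$, let $M_k^{j}$ be $M_k$ with $X_0,\dots,X_{j-1}$ made empty. None of these symbols affects $\mu$, so $M_k^j\in\K$. The set $N$ is strong in $M_k^j$, and all points outside $N$, including $c$, now have table $t$.

If $\pi$ has none of the labels $X_1,\dots,X_j$, then
\begin{equation}\label{eq:closed}
M_k^j[\pi,f,t]\notin\K.
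\end{equation}
Indeed, $M_k[\pi,f,t]$ violates an axiom at a new edge, or satisfies (i) or (ii) of Lemma~\ref{lem:obstruct}. None of these obstructions involves $X_0,\dots,X_{j-1}$.

A \emph{$j$-map} is an isomorphism over $N$ between strong finite extensions of $N$ in $M_0^j$ and in $M_1^j$. The identity on $N$ is a $1$-map. We claim that, for $j<4$, a $j$-map extends to a $(j+1)$-map whose domain contains any given finite set, and likewise for the range.

Let $A$ be the domain, and choose a strong finite extension $B$ of $A$ in $M_0^j$ containing the given set. Delete from $B$ the $X_j$-edges not contained in $A$. The result $B^\circ$ is in $\K$, and $A\leq B^\circ$. By \eqref{eq:closed} and Lemma~\ref{lem:rich}, the map extends to an embedding of $B^\circ$ into $M_1^j$ with strong image. Once $X_j$ is made empty, $B$ and $B^\circ$ coincide, so this embedding is a $(j+1)$-map. The argument for the range is symmetric.

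By downward induction, $j$-maps preserve $\exists_{4-j}$-formulas of $\{R\}$ in both directions. Taking $j=1$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:N}}

The construction has three levels, in the manner of Ash's systems~\cite{AK00}. We organize it by true stages (compare~\cite{Mo}). Let $L_0$ consist of $R$ and all symbols $D_{e,i}$, $V_e$, $Z_e$ and $X_j$. Let $L_1$ consist of $L_0$ and all symbols $Q_e$ and $O_e$.

A \emph{condition} is a finite member of $\K$, with finite tables and $X_0$ empty, whose universe is an initial segment of $\omega$. For conditions, write
\begin{itemize}
\item $A\leq_0B$ if $A\res L_0$ is a substructure of $B\res L_0$;
\item $A\leq_1B$ if $A\res L_1$ is a strong substructure of $B\res L_1$;
\item $A\leq_2B$ if $A$ is a strong substructure of $B$.
\end{itemize}
These are preorders, and each implies the preceding one. A \emph{$U$-table} is a finite table of symbols $U_{e,i}$, and an \emph{$O$-table} is a finite set of symbols $O_e$. Fix a computable list $(\pi_n,f_n)$ in which every pattern, with every injection of its base into $\omega$, occurs infinitely often.

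\begin{lem}\label{lem:step}
Given conditions $A\leq_2B\leq_1C$, a number $n$, a $U$-table $u$ and an $O$-table $v$, we can compute a condition $H=H(A,B,C;n,u,v)$, larger than $C$, such that:
\begin{enumerate}
\item $A\leq_2H$, $B\leq_1H$ and $C\leq_0H$;
\item points outside $A$ have $U$-table $u$, and points outside $B$ have $O$-table $v$;
\item if $f_n$ maps into $A$, then $H[\pi_n,f_n,u\cup v]\notin\K$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: restoring $B$.} Let $H_1$ have the same universe and $L_0$-reduct as $C$, and let it agree with $B$ on tuples from $B$. Give the other points table $v$. On tuples not contained in $B$, let $G$ and all $Q_e$ fail. On such tuples, let $P_e(x,y,b)$ hold exactly when $G(x,y)\wedge U_{e,i}(x)\wedge D_{e,i}(x,y,b)$ holds for some $i$.

Axioms (A1)--(A4) are immediate. Axioms (A5) and (A6) are inherited from $C$, because every $Q_e$-edge of $H_1$ lies in $B$, where $H_1$ and $C$ agree on $L_1$. The edges of $H_1$ not contained in $B$ are edges of $C\res L_1$, so $B\leq H_1$.

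Suppose that some $\rho$ is overloaded in $H_1$. If every body meets $B$, then Lemma~\ref{lem:count} puts the base and all bodies inside $B$, which is impossible. So some body is disjoint from $B$. Looking at this copy, we see that $\rho$ has no label $G$ or $Q_e$. We also see that each edge $(x,y,b)$ labeled $P_e$ has $x,y$ in the base, with $G(x,y)$ and some $U_{e,i}(x)$ true. By $(*)$, we may relabel these edges by $D_{e,i}$. Now $\rho$ has only labels from $L_0$, and no proviso applies. So it is overloaded in $C$, a contradiction. Thus $H_1$ is a condition, $B\leq_2H_1$ and $C\leq_0H_1$.

\emph{Step 2: withdrawing the guesses made after $A$.} For each pair $(x,y)$ not contained in $A$, make $G(x,y)$ and all $P_e(x,y,b)$ false. Replace the $U$-table of each point outside $A$ by $u$. Call the result $H_2$. It satisfies the axioms, it has the same $L_1$-reduct as $H_1$, and $A\leq H_2$. Every copy of a pattern in $H_2$ is a copy in $H_1$, with the same $\mu$. Here the proviso is respected because $P_e$ is unchanged over the remaining $G$-edges. So $H_2$ is a condition satisfying (1) and (2).

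\emph{Step 3: attaching $\pi_n$.} Add one point on no edge, with table $u\cup v$. If $f_n$ maps into $A$, attach $\pi_n$ over $f_n$ with table $u\cup v$ for as long as the result stays in $\K$. This stops because of the bound $\mu$. All these extensions are strong, so the result $H$ is as required.
\end{proof}

A \emph{guessing sequence} is a sequence of finite strings $\sigma_0,\sigma_1,\dots$ in which $\sigma_0$ is empty and each $\sigma_{s+1}$ is an initial segment of $\sigma_s$ followed by one entry. The \emph{parent} of $s>0$ is the largest $r<s$ with $|\sigma_r|<|\sigma_s|$. All strings after $\sigma_r$, up to $\sigma_s$, properly extend $\sigma_r$. So $\sigma_r$ is $\sigma_s$ without its last entry, and:
\begin{enumerate}
\item[($\dagger$)] The parent of $s$ is $s-1$ or an iterated parent of $s-1$.
\end{enumerate}

Given an approximation $g=\lim_sg_s$, let $\sigma_s=g_s\res(k+1)$, where $k$ is the length of the longest common initial segment of $g_s$ and $\sigma_{s-1}$. This guessing sequence converges to $g$. Call the last $s$ with $|\sigma_s|=n$ its \emph{$n$th true stage}. At that stage $\sigma_s=g\res n$, and each true stage is the parent of the next.

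By the limit lemma, there is a $\emptyset''$-computable sequence of $U$-tables $u_n$ converging pointwise to the $U$-part of $t$. (To obtain tables, keep only the least $i$ proposed for each $e$.) There is also a $\emptyset'$-computable sequence of $O$-tables $v_s$ converging pointwise to the $O$-part of $t$.

Take a $\emptyset'$-computable guessing sequence $(\sigma_s)$ of strings of $U$-tables that converges to $(u_n)_n$. Then take a computable guessing sequence $(\xi_r)$ that converges to
\[
(\sigma_1,v_1),(\sigma_2,v_2),\dots.
\]
By replacing ill-formed entries of the approximation with default values, we may assume that each $\xi_r$ lists pairs $(\sigma'_1,v'_1),\dots,(\sigma'_m,v'_m)$, where the $v'_j$ are $O$-tables and $\emptyset,\sigma'_1,\dots,\sigma'_m$ begins a guessing sequence of strings of $U$-tables.

\emph{Construction.} Let $C_0$ be empty. At stage $r>0$, write $\xi_r$ as above. For $j<m$, let $B'_j=C_q$, where $q$ is the iterated parent of $r$ with $|\xi_q|=j$. Let $k$ be the parent of $m$ in the sequence $(\sigma'_j)$, and let $u$ be the last entry of $\sigma'_m$. Put
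\[
C_r=H(B'_k,B'_{m-1},C_{r-1};\,|\sigma'_m|-1,\,u,\,v'_m).
\]

We check by induction that this is defined. Each earlier $C_q$ with $q>0$ is a $\leq_1$-extension of the condition at its parent. So $(\dagger)$ gives $B'_{m-1}\leq_1C_{r-1}$. For $0<j<m$, the condition $B'_j$ was built from the string $\xi_r\res j$. It is therefore a $\leq_2$-extension of $B'_i$, where $i$ is the parent of $j$ in $(\sigma'_j)$. So $(\dagger)$ also gives $B'_k\leq_2B'_{m-1}$.

\emph{Verification.} The chain $C_0\leq_0C_1\leq_0\cdots$ is computable and strictly increasing. It defines a computable $L_0$-structure on $\omega$.

Let $B_s$ be the condition built at the $s$th true stage of $(\xi_r)$. Then $B_0\leq_1B_1\leq_1\cdots$, and the points of $B_s\setminus B_{s-1}$ have $O$-table $v_s$ from $B_s$ onward. Let $s_n$ be the $n$th true stage of $(\sigma_s)$, and put $A_n=B_{s_n}$. Then $A_0\leq_2A_1\leq_2\cdots$ is a $\emptyset''$-computable chain, and the points of $A_{n+1}\setminus A_n$ have $U$-table $u_n$. So $N=\bigcup_nA_n$ is a seed, and its $L_0$-reduct is the computable structure above.

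Finally, fix $\pi$ and $f$. Choose $n$ with $(\pi_n,f_n)=(\pi,f)$ so large that $f$ maps into $A_n$ and the table $s=u_n\cup v_{s_{n+1}}$ agrees with $t$ on $J_\pi$. By Lemma~\ref{lem:step}(3), $A_{n+1}[\pi,f,s]\notin\K$, and hence $N[\pi,f,s]\notin\K$. Lemma~\ref{lem:formula} gives $N[\pi,f,t]\notin\K$. Thus $N$ is closed. \qed

\end{document}
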